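# Random-matrix excitation gap in clean chaotic and integrable billiards with many point contacts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the excitation gap which random-matrix theory predicts for a billiard coupled to a superconductor occurs in billiards with a non-random Hamiltonian, if the coupling is through many single-mode contacts at random positions. The result holds in zero magnetic field, for any tunnel probability and any phase difference below $\pi$. It applies to chaotic hyperbolic polygons and equally to the integrable rectangle, which is gapless when coupled through a single lead. In both cases the density of states converges to the random-matrix result, and with probability tending to one there is no level below any fixed fraction of the gap.

---

The low-lying spectrum of a billiard is strongly modified by contact with a superconductor. Melsen, Brouwer, Frahm, and Beenakker [1,2] modelled a chaotic billiard by a random matrix and found an excitation gap of the order of the Thouless energy $E_T=N\Gamma\delta/2\pi$. (The contact has $N$ modes with tunnel probability $\Gamma$, and $2\delta$ is the mean level spacing.) For rectangular and circular billiards with a single lead they found no gap. They proposed the gap as a signature of chaos, and noted that a rigorous theory was missing.

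Later work, reviewed in Ref. [3], showed that chaos is not sufficient. The random-matrix gap requires that the Ehrenfest time or an impurity scattering time is short compared with the dwell time [4,5]. Kuipers *et al.* [6] recovered the gap by summing correlated trajectories, and Vavilov *et al.* [7] studied its fluctuations within the random-matrix model. These treatments rest on a random Hamiltonian or on semiclassical approximations. We know of no proof of the random-matrix gap for a given clean billiard.

Here we give such a proof, for a contact that is divided into $N$ single-mode contacts spread over the billiard. Chaos turns out to be unnecessary: the rectangle acquires the same gap, even if the dwell time is much longer than the time of flight. Related ideas are that a point scatterer generates wave chaos in a rectangle [8], and that an array of superconducting islands opens a gap in a diffusive film [9]. The formula for the density of states is that of Refs. [1,2], and it follows formally from a self-consistent $t$-matrix approximation. What is new is that this approximation is asymptotically exact down to the lowest level, although every billiard state is coupled to the same $N$ points.

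We consider a fixed compact polygon, with area $A$ and hard walls, that tiles either the hyperbolic plane (curvature $-1$) or the Euclidean plane by reflections. Hyperbolic polygons with angles $\pi/\text{integer}$ are standard chaotic billiards [10]. The Euclidean ones are integrable: the rectangles and three triangles. The billiard has levels $\xi_m$, measured from the Fermi energy $E_F=\hbar^2k^2/2m_e$, and $\delta=\pi\hbar^2/m_eA$. Its real wave functions $\psi_m$ are orthonormal with respect to $dx=d^2x/A$.

The contacts $x_1,\dots,x_N$ are placed one after the other, uniformly at random among the points at least a distance $r$ from the wall and from the earlier contacts. We take $r=k^{\beta-1}$, with fixed $0<\beta\le 1/10$. Half of the contacts have phase $\phi_n=\phi/2$ and half have $\phi_n=-\phi/2$, with $0\le\phi<\pi$. The excitation spectrum is that of the effective Hamiltonian of Refs. [2,11],

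$$
H_{\rm eff}=\begin{pmatrix}\xi&-\pi We^{i\boldsymbol\phi}W^T\\-\pi We^{-i\boldsymbol\phi}W^T&-\xi\end{pmatrix},\qquad W_{mn}=\Big(\frac{2\gamma\delta}{\pi^2}\Big)^{1/2}\psi_m(x_n).\tag{1}
$$

Here $\boldsymbol\phi={\rm diag}(\phi_n)$, and the diagonal matrix $\xi$ contains the $M$ levels with $|\xi_m|\le\Lambda$. The cutoff $\Lambda$ may be anywhere between $(2\delta/\pi)N^{11/10}$ and $E_F/2$. The constant $\gamma>0$ sets the tunnel probability $\Gamma=4\gamma/(1+\gamma)^2$. We take the limit $k\to\infty$ with

$$
k/C\le N\le Ck\quad\text{(chaotic)},\qquad k^{2/3+s}\le N\le Ck\quad\text{(integrable)},\tag{2}
$$

for any fixed $C$ and $s>0$. A lead of fixed width has the same scaling $N\propto k$. The ratio of dwell time to time of flight is of order $k/N$, so it may be any constant in the chaotic case and may diverge in the integrable case.

To state the result, we put $c=\cos(\phi/2)$ and define

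$$
E(\theta)=\frac{2E_T\,c\tanh\theta}{2-\Gamma+\Gamma c\cosh\theta},\qquad \rho(E)=\frac1\delta\,{\rm Im}\sinh\theta(E+i0).\tag{3}
$$

The branch $\theta(E)$ is continued from $\theta(0)=0$ through the upper half plane. For $\Gamma=1$ this is the zero-field self-consistency equation of Ref. [2], with $G_{11}=-\sinh\theta$ and $G_{12}=\cosh\theta$. The function $E(\theta)$ has a positive derivative for $0\le\theta<\theta_{\rm gap}$. It reaches its maximum at $\cosh\theta_{\rm gap}=u$, where

$$
u^3-2u=\frac{2-\Gamma}{\Gamma c},\quad u>1,\qquad E_{\rm gap}=\frac{2E_T}{\Gamma u^2\sqrt{u^2-1}}.\tag{4}
$$

For $\Gamma=1$ and $\phi=0$, $u$ is the golden ratio and $E_{\rm gap}\approx0.6\,E_T$.

The spectrum of $H_{\rm eff}$ is symmetric around zero. Let $n_-$ count negative eigenvalues, so that $\mathcal N(E)=n_-(H_{\rm eff}-E)-M$ is the number of excitations below $E>0$. We will prove the following, for both types of billiard and fixed $E/E_T$.

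**(i)** If $0<E<E_{\rm gap}$, then $\mathcal N(E)=0$ with overwhelming probability, meaning that the failure probability is smaller than any power of $1/N$.

**(ii)** For every $E>0$, $N^{-1}[\mathcal N(E)-\int_0^E\rho\,dE']\to0$ in probability. The integral is a positive multiple of $N$ if $E>E_{\rm gap}$.

In particular, the lowest excitation energy divided by $E_{\rm gap}$ tends to one in probability.

We choose units in which $2\delta=\pi$, and use the Pauli matrices $(\tau_1,\tau_2,\tau_3)=(\sigma_z,\sigma_y,-\sigma_x)$. Let $v(x)$ be the column vector with elements $\psi_m(x)$, and $v_n=v(x_n)$. Then

$$
H_{\rm eff}=\xi\tau_1+\sum_{n=1}^Nv_nV_nv_n^T,\qquad V_n=\gamma(\tau_3\cos\phi_n+\tau_2\sin\phi_n).\tag{5}
$$

From now on $C$ denotes constants independent of $k$, matrix estimates are in operator norm, and ${\rm Im}\,X=(X-X^\dagger)/2i$. We abbreviate $\Lambda_0=N^{11/10}$, $\ell=\ln^2N$, and $\varepsilon=N^{-\alpha}$, where $0<\alpha\le1/10$ is sufficiently small. A pair of points is called *admissible* if both are at least $r/2$ from the wall, and they either coincide or are at least $r/2$ apart.

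The proof uses three properties of the isolated billiard, which we verify at the end.

**(A)** For every $x$ and every interval $I\subset[-\Lambda,\Lambda]$ of length $|I|\ge N$, one has $\sum_{\xi_m\in I}\psi_m(x)^2\le C|I|$.

**(B)** For $\Lambda'=\Lambda_0$ and $\Lambda'=\Lambda$, and for admissible pairs,

$$
\sum_{|\xi_m|\le\Lambda'}\frac{\psi_m(x)\psi_m(y)}{\xi_m-z}=i\delta_{xy}+O(\varepsilon).
$$

This holds uniformly for $z/N$ in any compact subset of the upper half plane, on which $\alpha$ may depend.

**(C)** Every normalized superposition $w$ of states with $|\xi_m|\le\Lambda_0$ satisfies $\int|w|^4dx\le\mu$, with $\mu(a+1/N)\le\varepsilon^2$. Here $a$ bounds the fraction of the area covered by a layer of width $r$ along the wall together with any $N+2$ discs of radius $r$.

We also use that $M$, $1/r$, and the gradients of the $\psi_m$ are bounded by powers of $N$. We may therefore move each contact to the nearest point of a grid of $N^C$ points, so fine that $v$ and $vv^T$ change by less than $N^{-10}$. The resulting level shifts are negligible. A grid point is *free at step $n$* if it is at least $r/2$ from the wall and from $x_1,\dots,x_n$. The contact $x_{n+1}$ is always free at step $n$.

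Let $\langle\cdots\rangle_n$ be the average over $x_n$ at fixed earlier contacts. Since $\int vv^Tdx=1$ and $a\le1/2$, we have $\langle v_nv_n^T\rangle_n\le3$. By (C) and the Cauchy-Schwarz inequality, a normalized $w$ has weight at most $(\mu a)^{1/2}\le\varepsilon$ in the excluded region. On the states with $|\xi_m|\le\Lambda_0$ we thus have

$$
\langle\chi\,v_nv_n^T\rangle_n=1+O(\varepsilon),\qquad\langle|v_n^Tw|^4\rangle_n\le C\mu\|w\|^4.\tag{6}
$$

Here $\chi$ is either $1$ or the indicator that $x_n$ is at least $r/2$ from two given points.

Fluctuations will be controlled by Freedman's inequality [12]. Consider a martingale of Hermitian $d\times d$ matrices that starts at zero. If its increments have norm at most $R$, and the sum of their conditional variances has norm at most $R^2$, then its norm ever exceeds $tR$ with probability at most $2d\exp[-t^2/(2+2t/3)]$. We take $t=\ell$. One consequence concerns matrices $P_n\ge0$ that depend on the first $n$ contacts. With overwhelming probability,

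$$
\|P_n\|\le R,\quad\Big\|\sum_n\langle P_n\rangle_n\Big\|\le R\quad\Longrightarrow\quad\Big\|\sum_nP_n\Big\|\le CR\ell.\tag{7}
$$

We begin by eliminating the levels with $|\xi_m|>\Lambda_0$. With $\mathbf v=(v_1,\dots,v_N)$ and $\mathcal V={\rm diag}(V_n)$, the Schur complement formula gives

$$
n_-\begin{pmatrix}\xi\tau_1-E&\mathbf v\\\mathbf v^T&-\mathcal V^{-1}\end{pmatrix}=N+n_-(H_{\rm eff}-E).\tag{8}
$$

If we instead eliminate the high levels on the left-hand side, each contributes one negative eigenvalue, and $\mathcal V^{-1}$ is replaced by $\mathcal V^{-1}+K$. In the eigenbasis of $\tau_1$, $K$ consists of two blocks with elements $K(x_n,x_j)$, where $K(x,y)=v(x)^Tfv(y)$. The diagonal matrix $f$ equals $(\pm\xi_m-E)^{-1}$ on the high levels and zero otherwise.

Property (A) gives $\|fv(x)\|^2\le C/\Lambda_0$. Subtracting the two versions of (B) at $z=iN$, and using (A) to shift the energy, gives $|K(x,y)|\le C\varepsilon$ for admissible pairs. To bound $\|K\|$ we apply Eq. (7) three times.

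1. Take $P_n=fv_nv_n^Tf$ and $R=C/\Lambda_0$. It follows that the Gram matrix $Q_{jj'}=v_j^Tf^2v_{j'}$ has norm at most $C\ell/\Lambda_0$.
2. For each grid point $x$, take $P_n=K(x,x_n)^2$ if $x$ is free at step $n$, and zero otherwise. Now $R=C\varepsilon$. Hence every row $b_n=(K(x_n,x_j))_{j<n}$ has $\|b_n\|^2\le C\varepsilon\ell$.
3. Take $P_n=b_n^Tb_n$, replaced by zero if the bound on $b_n$ or on the block $j,j'<n$ of $Q$ fails. Its average is at most three times that block, so $R=C\varepsilon\ell$. The strictly lower triangular part of $K$ therefore has squared norm at most $C\varepsilon\ell^2$.

Thus $\|K\|\le C\varepsilon^{1/2}\ell$ with overwhelming probability. After replacing $\alpha$ by $\alpha/3$ we have $\|K\|\le\varepsilon$.

Let $H_\pm$ be the Hamiltonian (5) restricted to the $M_0$ levels with $|\xi_m|\le\Lambda_0$, with $V_n$ replaced by $V_n^\pm=(V_n^{-1}\pm\varepsilon)^{-1}$. By monotonicity of eigenvalues in Eq. (8), $\mathcal N(E)$ lies between the two numbers $n_-(H_\pm-E)-M_0$. It suffices to prove (i) and (ii) for these. In what follows $v$ and $\xi$ are restricted to these $M_0$ levels.

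The main step is to start from a uniform pair potential and exchange it for the contacts, one at a time. The idea of following the resolvent along such a path goes back to Marchenko and Pastur [13], and was given a martingale form by von Soosten and Warzel [14]. We define

$$
g=\tau_3\cosh\theta+\sinh\theta,\qquad T_n=(V_n^{-1}+g)^{-1}=\frac{V_n/\gamma+\gamma g^{-1}}{\gamma+\gamma^{-1}+2c\cosh\theta}.\tag{9}
$$

The terms with $\tau_2$ cancel in the sum over $n$. Using $\tau_3\cosh\theta=g^{-1}+\sinh\theta$ one finds

$$
\sum_nT_n-E(\theta)=\eta g^{-1},\qquad\eta=\frac{N(\gamma+c/\cosh\theta)}{\gamma+\gamma^{-1}+2c\cosh\theta}.\tag{10}
$$

The interpolation is

$$
Z_n=\xi\tau_1-E(\theta)+\sum_{j\le n}v_jV_j^\pm v_j^T+\sum_{j>n}T_j,\qquad G_n=Z_n^{-1}.\tag{11}
$$

It ends at $Z_N=H_\pm-E(\theta)$ and starts at

$$
G_0=\frac{\xi\tau_1+\eta g}{\xi^2+\eta^2}.\tag{12}
$$

Define the $2\times2$ matrices $g_n(x,y)=v(x)^TG_nv(y)$. Let $\Delta_n$ be the maximum of $\|g_n(x,y)-g\delta_{xy}\|$ over admissible pairs of points that are free at step $n$. For $\theta$ near the real axis ${\rm Re}\,\eta>0$. Partial fractions in Eq. (12), together with (B) and its complex conjugate, give $\Delta_0\le C\varepsilon$.

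In step $n$ we first add the contact and then remove $T_n$. With $G=G_{n-1}$ this reads

$$
G'=G-Gv_nt_nv_n^TG,\qquad t_n=[(V_n^\pm)^{-1}+g_{n-1}(x_n,x_n)]^{-1},\tag{13}
$$

$$
G_n=(G'^{-1}-T_n)^{-1}=G'+G'T_nG'+G'T_nG_nT_nG'.\tag{14}
$$

We first treat complex energies. Let $\theta=\theta_0+i\kappa$, with $\theta_0$ in a compact subinterval of $(0,\theta_{\rm gap})$, $\varepsilon^{1/2}\le\kappa\le\kappa_0$, and $\kappa_0$ a small constant. We claim that, with overwhelming probability,

$$
\Delta_n\le C\varepsilon\ell\quad\text{for all }n\le N.\tag{15}
$$

Since ${\rm Im}\,g>0$, we have ${\rm Im}\,T_j\le0$. Since $E'(\theta_0)>0$, we have ${\rm Im}\,E(\theta)\ge\kappa N/C$. Hence $-{\rm Im}\,Z_n\ge\kappa N/C$, and $\|G_n\|\le C/\kappa N$. As long as $\Delta_n\le\varepsilon^{1/2}$, we also have $\|{\rm Im}\,g_n(x,x)\|\le C\kappa$ at free points. The identity ${\rm Im}\,G_n=-G_n^\dagger({\rm Im}\,Z_n)G_n=-G_n({\rm Im}\,Z_n)G_n^\dagger$ then gives

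$$
\|G_nv(x)\|^2+\|G_n^\dagger v(x)\|^2\le C/N\quad\text{for free }x.\tag{16}
$$

Suppose that $\Delta_{n-1}\le\varepsilon^{1/2}$, so that $t_n=T_n+O(\Delta_{n-1}+\varepsilon)$. Fix an admissible pair $x,y$. If both points are free at step $n$, Eqs. (13) and (16) show that $(G'-G)v(y)$ and $v(x)^T(G'-G)$ are $O(\Delta_{n-1}N^{-1/2})$. The last term of Eq. (14) contributes $O(1/\kappa N^2)=O(\varepsilon/N)$. Therefore

$$
g_n(x,y)-g_{n-1}(x,y)=-\zeta_n+v(x)^TGT_nGv(y)+O\Big(\frac{\Delta_{n-1}+\varepsilon}N\Big),\tag{17}
$$

where $\zeta_n=g_{n-1}(x,x_n)\,t_n\,g_{n-1}(x_n,y)$. We set $\zeta_n=0$ if $x$ or $y$ is not free at step $n$, or if some earlier $\Delta_j$ exceeds $\varepsilon^{1/2}$.

By Eqs. (6) and (16), $\langle\zeta_n\rangle_n$ equals the second term on the right of Eq. (17), up to an error of the order already displayed. Furthermore,

$$
\|\zeta_n\|\le C\Delta_{n-1}^2\le C\varepsilon,\qquad\langle\|\zeta_n\|^2\rangle_n\le C\mu/N^2\le C\varepsilon^2/N.
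$$

Freedman's inequality bounds all partial sums of $\zeta_n-\langle\zeta_n\rangle_n$ by $C\varepsilon\ell$, simultaneously for all pairs of grid points. Summing Eq. (17) gives

$$
\Delta_n\le C\varepsilon\ell+\frac CN\sum_{j<n}\Delta_j,\tag{18}
$$

up to and including the first $n$ with $\Delta_n>\varepsilon^{1/2}$. By Gronwall's inequality $\Delta_n\le C\varepsilon\ell\ll\varepsilon^{1/2}$. No such $n$ exists, and Eq. (15) follows.

Equation (15) does not yet exclude isolated levels inside the gap. For that purpose we take $\theta=\theta_0$ real, so that $Z_n$ is Hermitian, and show that no eigenvalue crosses zero during the interpolation. We monitor a high moment of the resolvent, in the spirit of the barrier method of Ref. [15] and the resolvent moments of Ref. [16].

Set $\kappa=\varepsilon^{1/2}$, and mark quantities at $\theta_0+i\kappa$ by a tilde. We stop the interpolation at the first $n$ for which $\tilde\Delta_n>\kappa$ or $\|G_n\|>1/\kappa N$. We have $\|\tilde Z_n-Z_n\|\le C\kappa N$ and $G_n=\tilde G_n+G_n(\tilde Z_n-Z_n)\tilde G_n$. Before stopping, Eq. (16) for $\tilde G_n$ therefore implies at all free points that

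$$
\|G_nv(x)\|^2\le C/N,\qquad g_n(x,x)=g+O(\kappa).\tag{19}
$$

Consider a step $n$ such that the interpolation has not stopped at $n-1$ or earlier. The matrix $Z_{n-1}+\lambda v_nV_n^\pm v_n^T$, with $0\le\lambda\le1$, is singular only if $(V_n^\pm)^{-1}+\lambda g_{n-1}(x_n,x_n)$ is singular. This is excluded by Eq. (19), because

$$
-{\rm Det}(V_n^{-1}+\lambda g)=\gamma^{-2}+2\lambda c\gamma^{-1}\cosh\theta_0+\lambda^2\ge\gamma^{-2}.
$$

Next, $\|G'\|\le C/\kappa N\ll1$, so the removal of the bounded matrix $T_n$ causes no crossing either. Hence $n_-(Z_n)=n_-(Z_{n-1})$. Initially $n_-(Z_0)=M_0$, since each $2\times2$ block of $Z_0$ has determinant $-\xi_m^2-\eta^2$.

It remains to show that stopping is improbable. Fix an integer $p\ge1$, on which constants may now depend, and put

$$
F_n={\rm Tr}\,(NG_n)^{2p},\qquad Y=NG_{n-1},\qquad U=N^{1/2}G_{n-1}v_n.
$$

Then $Y'=NG'=Y-Ut_nU^\dagger$, with $\|U\|\le C$ and $\|Y\|\le1/\kappa$. Equations (6) and (19) give

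$$
\langle Ut_nU^\dagger\rangle_n=\frac1NY[T_n+O(\kappa)]Y,\qquad\frac{Y^2}{2N}\le\langle UU^\dagger\rangle_n\le\frac{2Y^2}N.\tag{20}
$$

In particular ${\rm Tr}\,Y^2\le CN$.

We expand ${\rm Tr}\,Y'^{2p}$ in powers of $Ut_nU^\dagger$. A term of order $q\ge2$ is the trace of a product of $q$ matrices $t_nU^\dagger Y^{a_i}U$ of size $2\times2$, with $\sum_ia_i=2p-q$. Hölder's inequality, applied to the spectral measure of $Y$ in the columns of $U$, bounds it by $C\,{\rm Tr}\,U^\dagger|Y|^{2p-q}U$. Its average is at most

$$
\frac CN{\rm Tr}\,|Y|^{2p-q+2}\le\frac CN\big(F_{n-1}+{\rm Tr}\,Y^2\big).
$$

The term of first order follows from Eq. (20), with $\kappa\,{\rm Tr}|Y|^{2p+1}\le F_{n-1}$. Altogether,

$$
\langle{\rm Tr}\,Y'^{2p}\rangle_n=F_{n-1}-\frac{2p}N{\rm Tr}\,Y^{2p+1}T_n+O(1+F_{n-1}/N).\tag{21}
$$

For the second half of the step we use $Y(\lambda)=(Y'^{-1}-\lambda T_n/N)^{-1}$, which has norm at most $C/\kappa$ and derivative $Y(\lambda)T_nY(\lambda)/N$. The first and second derivatives of ${\rm Tr}\,Y(\lambda)^{2p}$ are bounded by this trace times $C/\kappa N$ and $C/(\kappa N)^2\le C/N$, respectively. Taylor's formula gives

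$$
F_n=[1+O(1/N)]\,{\rm Tr}\,Y'^{2p}+\frac{2p}N{\rm Tr}\,Y'^{2p+1}T_n.\tag{22}
$$

The difference $Y'^{2p+1}-Y^{2p+1}$ is a sum of $2p+1$ matrices of rank at most two and norm at most $C(1+\|Y\|)^{2p}\le C(1+F_{n-1})$. We may thus replace $Y'$ by $Y$ in the last term of Eq. (22), which then cancels the corresponding term of Eq. (21). The result is

$$
\langle F_n\rangle_n\le(1+C/N)F_{n-1}+C.\tag{23}
$$

Since $\|NG_0\|\le C$ and ${\rm Tr}(NG_0)^2\le CN$, we have $F_0\le CN$. By Eq. (23), the mean of $F$ at the moment of stopping (or at $n=N$) is at most $CN$. The probability of stopping because $\|NG_n\|>1/\kappa$ is therefore at most $CN\kappa^{2p}=CN^{1-\alpha p}$, for every $p$. The other cause of stopping is excluded by Eq. (15). We conclude that $n_-(H_\pm-E(\theta_0))=M_0$ with overwhelming probability, which proves (i).

To prove (ii) we return to fixed complex $\theta$. We average $g_N(x,x)$ over the position of a fictitious contact $N+1$. Because ${\rm Im}\,G_N\ge0$, Eqs. (6) and (15) yield

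$$
{\rm Im}\,{\rm Tr}\,[H_\pm-E(\theta)]^{-1}\to2\,{\rm Im}\sinh\theta.\tag{24}
$$

The left-hand side is a positive harmonic function of $E/N$, and the convergence holds on an open set. By Harnack's theorem it extends to the whole upper half plane. The limit is $2\,{\rm Im}\,S$, where $S$ is the analytic continuation of $\sinh\theta(E)$. Convergence of these Poisson integrals implies convergence of the rescaled level-counting measures, tested against continuous functions of compact support.

Eliminating $\cosh\theta$ from Eq. (3) gives a quartic equation for $S$ with leading coefficient proportional to $E^2$. So $S$ is locally bounded away from $E=0$. On $(-E_{\rm gap},E_{\rm gap})$ it is real and analytic. The limiting measure therefore has the locally bounded density $\rho$, which vanishes on that interval. Together with (i), this gives the convergence in (ii). Finally, $dS/dE$ diverges as $E$ approaches $E_{\rm gap}$ from below. If $\rho$ vanished just above $E_{\rm gap}$, Schwarz reflection would make $S$ analytic there, a contradiction. This proves (ii).

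We now verify (A)–(C) for the two types of billiard. Consider the broadened spectral function, summed over all levels,

$$
L(x,y;z)=\sum_m\psi_m(x)\psi_m(y)\,{\rm Im}\frac1{\xi_m-z}.
$$

We will show that, for $|{\rm Re}\,z|\le3E_F/4$ and ${\rm Im}\,z/N$ in a compact subset of $(0,\infty)$, there is an $\alpha'>0$ such that

$$
L(x,x;z)\le C\ \ \text{for all }x,\qquad L(x,y;z)=\delta_{xy}+O(k^{-\alpha'})\ \ \text{for admissible pairs}.\tag{25}
$$

By the method of images, $L$ is a signed sum of terms ${\rm Im}\,G_{\rm free}(d)$, where $d$ is the distance from $x$ to an image of $y$. The number of images with $d\le1$ is bounded. Since ${\rm Im}\,G_{\rm free}$ is a positive definite kernel, each term is bounded by its value at $d=0$. For an admissible pair all images have $d\ge r/2$, except for the direct term when $x=y$.

In the chaotic billiard, with $q^2=k^2+4z/A-1/4$, the free Green function in our units is

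$$
G_{\rm free}(d)=\frac2\pi\int_d^\infty\frac{e^{iqt}\,dt}{\sqrt{2\cosh t-2\cosh d}}.\tag{26}
$$

For bounded ${\rm Im}\,q\ge0$ one has ${\rm Im}\,G_{\rm free}(0)=1+O(1/k)$. The modulus of the integrand decreases, so the integral is bounded by a constant times the integral of the modulus over the first half period. Using $\cosh t-\cosh d\ge(t-d)\sinh d$, we get

$$
|G_{\rm free}(d)|\le Ce^{-d\,{\rm Im}\,q}(k\sinh d)^{-1/2}.
$$

There are at most $Ce^d$ images within a distance $d$. For ${\rm Im}\,q\ge1$ the sum converges, and Eq. (25) holds with an error $O((kr)^{-1/2})=O(k^{-\beta/2})$. This covers $C_0k\le{\rm Im}\,z\le3C_0k$ for a large constant $C_0$.

To reach the other values of ${\rm Im}\,z$ of order $k$, map the half plane conformally onto the unit disc, sending ${\rm Re}\,z+2iC_0k$ to the origin. Harnack's inequality bounds $L(x,x;z)$ on any disc of fixed radius below one, and the Cauchy-Schwarz inequality then bounds $L(x,y;z)$. The harmonic function $L-\delta_{xy}$ is thus bounded on such a disc, and is $O(k^{-\beta/2})$ on a small concentric one. The three-circles theorem for harmonic functions gives Eq. (25).

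In the integrable billiard, $G_{\rm free}(d)=iH_0^{(1)}(qd)$ with $q^2=k^2+4z/A$, so that ${\rm Im}\,q\ge N/Ck$. Again ${\rm Im}\,G_{\rm free}(0)=1+O(1/k)$, while $|G_{\rm free}(d)|\le C(kd)^{-1/2}e^{-d\,{\rm Im}\,q}$. Images with $r/2\le d\le1$ contribute $O(k^{-\beta/2})$. There are $O(j)$ images with $j\le d<j+1$, so the remaining ones contribute at most

$$
Ck^{-1/2}\sum_{j\ge1}j^{1/2}e^{-jN/Ck}\le CkN^{-3/2}\le Ck^{-3s/2}.\tag{27}
$$

This proves Eq. (25), and explains the exponent $2/3$ in Eq. (2).

Property (A) follows at once from Eq. (25), on the larger interval $|\xi|\le3E_F/4$. For (B), put $h={\rm Im}\,z/2$. Equation (25) gives

$$
\frac1\pi\int_{-\Lambda'}^{\Lambda'}\frac{L(x,y;E+ih)}{E-z+ih}\,dE=i\delta_{xy}+O(N/\Lambda'+k^{-\alpha'}\ln k).\tag{28}
$$

If the integral ran over the whole real axis, level $m$ would enter with weight $(\xi_m-z)^{-1}$. Bounding the tails of the Lorentzian shows that its weight in Eq. (28) differs from its weight in (B) by at most

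$$
\frac{CN\,\mathbf 1_{|\xi_m|\le3\Lambda'/2}}{\Lambda'\,(N+||\xi_m|-\Lambda'|)}+\frac{CN\ln k}{\xi_m^2+\Lambda'^2}.
$$

We sum this against $|\psi_m(x)\psi_m(y)|$. For $|\xi_m|\le3E_F/4$ we use (A). For the other levels we use $\sum_m\psi_m(x)^2/(\xi_m^2+E_F^2)\le C/E_F$, which holds because the Dirichlet heat kernel is bounded by the free one. The total is $O(N\Lambda'^{-1}\ln k)$, which proves (B).

For (C), odd reflection extends the $\psi_m$ to eigenfunctions on a smooth compact surface made of finitely many copies of the billiard. In the Euclidean case this is a torus, and in the hyperbolic case it exists by Selberg's lemma [17]. Weyl's law and Sobolev's inequality on this surface give the polynomial bounds on $M$ and on the gradients. Sogge's theorem [18] states that $\|w\|_4\le Ck^{1/8}\|w\|_2$ on such a surface, for superpositions of eigenfunctions with wave numbers in a unit interval near $k$.

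The band $|\xi_m|\le\Lambda_0$ is covered by $CN^{1/10}$ unit intervals, so we may take $\mu=Ck^{1/2}N^{1/5}$. Since $a\le C(r+Nr^2)\le Ck^{-4/5}$, we find $\mu a\le Ck^{-1/10}$ and $\mu/N\le Ck^{-1/30}$. This establishes (C) and completes the proof.

In summary, the gap (4) and the density of states (3) are asymptotically exact for clean billiards with many separate single-mode contacts. No averaging over the shape or the Fermi energy is needed, and nothing is assumed about level statistics. The chaotic billiard has the full gap although its Ehrenfest time, proportional to $\ln k$, exceeds the dwell time. The rectangle has the same gap, so the distinction between chaotic and integrable billiards found in Refs. [1,2] depends on the geometry of the contact. The proof extends to any billiard that satisfies (A)–(C) and the polynomial bounds. We have not verified these for the Sinai and circular billiards, and the proof does not cover a magnetic field or a single wide lead.

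**References**

[1] J. A. Melsen, P. W. Brouwer, K. M. Frahm, and C. W. J. Beenakker, Europhys. Lett. **35**, 7 (1996).

[2] J. A. Melsen, P. W. Brouwer, K. M. Frahm, and C. W. J. Beenakker, Physica Scripta **T69**, 223 (1997); cond-mat/9607036.

[3] C. W. J. Beenakker, Lect. Notes Phys. **667**, 131 (2005).

[4] A. Lodder and Yu. V. Nazarov, Phys. Rev. B **58**, 5783 (1998).

[5] M. G. Vavilov and A. I. Larkin, Phys. Rev. B **67**, 115335 (2003).

[6] J. Kuipers, D. Waltner, C. Petitjean, G. Berkolaiko, and K. Richter, Phys. Rev. Lett. **104**, 027001 (2010); J. Kuipers *et al.*, Phys. Rev. B **83**, 195316 (2011).

[7] M. G. Vavilov, P. W. Brouwer, V. Ambegaokar, and C. W. J. Beenakker, Phys. Rev. Lett. **86**, 874 (2001).

[8] P. Šeba, Phys. Rev. Lett. **64**, 1855 (1990).

[9] M. V. Feigel'man, M. A. Skvortsov, and K. S. Tikhonov, JETP Lett. **88**, 747 (2008).

[10] N. L. Balazs and A. Voros, Phys. Rep. **143**, 109 (1986).

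[11] K. M. Frahm, P. W. Brouwer, J. A. Melsen, and C. W. J. Beenakker, Phys. Rev. Lett. **76**, 2981 (1996).

[12] J. A. Tropp, Electron. Commun. Probab. **16**, 262 (2011).

[13] V. A. Marchenko and L. A. Pastur, Math. USSR Sbornik **1**, 457 (1967).

[14] P. von Soosten and S. Warzel, Electron. Commun. Probab. **24**, no. 75 (2019).

[15] J. Batson, D. A. Spielman, and N. Srivastava, SIAM J. Comput. **41**, 1704 (2012).

[16] T. Brailovskaya and R. van Handel, Geom. Funct. Anal. **34**, 1734 (2024).

[17] A. Selberg, in *Contributions to Function Theory* (Tata Institute, Bombay, 1960), p. 147.

[18] C. D. Sogge, J. Funct. Anal. **77**, 123 (1988).
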